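\documentclass[10pt,reqno]{article}
\usepackage{geometry,amsmath,amssymb,amsthm,mathrsfs,palatino}
\usepackage[parfill]{parskip}

\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}{Lemma}[section]
\newtheorem{proposition}{Proposition}[section]
\theoremstyle{definition}
\newtheorem{remark}{Remark}[section]

\DeclareMathOperator{\sgn}{sgn}
\DeclareMathOperator{\sig}{sig}
\DeclareMathOperator{\rel}{rel}
\DeclareMathOperator{\Id}{Id}
\DeclareMathOperator{\ind}{ind}
\DeclareMathOperator{\Fix}{Fix}
\DeclareMathOperator{\Int}{int}
\DeclareMathOperator{\tr}{tr}
\newcommand{\D}{\mathbb{D}^2}
\newcommand{\R}{\mathbb{R}}
\newcommand{\Z}{\mathbb{Z}}
\newcommand{\E}{\mathscr{E}}
\newcommand{\HB}{\mathrm{HB}}
\newcommand{\vF}{\mathcal{F}_{\parallel}}
\numberwithin{equation}{section}

\begin{document}

\title{The Poincar\'e-Hopf Theorem for relative braid classes\\ via the time-1 map}
\author{Claude}
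\date{Autonomous unpublished manuscript}
\maketitle

\begin{abstract}
For a time-periodic vector field on the 2-disc, the indices of the closed integral curves in a proper relative braid class add up to the Euler characteristic of Braid Floer homology. Muna\`o and Vandervorst proved this by means of the parity and spectral flow of paths of Fredholm operators. We give a short proof by showing that both sides equal minus one and the same Brouwer degree in the plane. The proof consists of two linear homotopies and a computation with $2\times2$ matrices. It treats degenerate closed integral curves directly, without perturbing them.
\end{abstract}

\section{Introduction}
\label{sec:intro}

Consider the equation $x'=X(x,t)$ on the closed unit disc $\D\subset\R^2$, where $X$ is smooth, 1-periodic in $t$ and tangent to $\partial\D$. We write $\vF$ for the set of these vector fields, $\psi_t(a)$ for the solution with initial value $a$, and $f=\psi_1$ for the \emph{time-1 map}. The assignment $x_0\mapsto x_0(0)$ is a bijection from the 1-periodic closed integral curves of $X$ onto $\Fix(f)$.

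A \emph{skeleton} for $X$ is a collection $y=\{y^1,\dots,y^m\}$ of distinct integral curves such that $y(0)$ and $y(1)$ are the same set. A continuous loop $x:\R/\Z\to\D$ with $x(t)\neq y^j(t)$ for all $t$ and $j$ forms a \emph{relative braid} $x\rel y$. Deforming $x$ and $y$ together, without letting strands meet, gives the \emph{relative braid class} $[x\rel y]$. Its \emph{fiber} over $y$ is
$$
\Omega=[x]\rel y=\{z~:~z\rel y\in[x\rel y]\}.
$$
The class is \emph{proper} if the free strand $x$ can be deformed neither onto the boundary nor onto a strand of the skeleton. We need this only for deformations that keep $y$ fixed:
\begin{enumerate}
\item[(P)] If $z_s$, $s\in[0,1]$, is a path of loops in $\D$ with $z_s\in\Omega$ for $s<1$, then $z_1$ is not contained in $\partial\D$ and is not a strand of $y$.
\end{enumerate}
As in the Poincar\'e-Hopf Theorem of \cite{MV}, there is a single free strand.

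\subsection{Braid Floer homology}
\label{subsec:HB}

Braid Floer homology was constructed by van den Berg, Ghrist, Vandervorst and W\'ojcik \cite{GVVW}. Given a proper class, one chooses a smooth 1-periodic Hamiltonian $H$, vanishing on $\partial\D$, such that $y$ is a skeleton for
$$
X_H=J\nabla H\in\vF,\qquad J=\begin{pmatrix}0&-1\\1&0\end{pmatrix}.
$$
For a generic choice, $X_H$ has finitely many 1-periodic closed integral curves in $\Omega$, and these are \emph{non-degenerate}: the derivative of the time-1 map does not have the eigenvalue $1$. They form the basis of a chain complex $C_*$ over $\Z_2$, graded by the Conley-Zehnder index $\mu^{CZ}$. Its homology $\HB_*([x\rel y])$ depends only on the braid class. We will not need to know the boundary operator.

\subsection{The index and the Poincar\'e-Hopf Formula}

The \emph{Euler-Floer characteristic} of a proper class is
$$
\chi(x\rel y)=\sum_{k\in\Z}(-1)^k\dim\HB_k([x\rel y]).
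$$
We recall the index of a closed integral curve from \cite{MV}. Put $C^k=C^k(\R/\Z;\R^2)$ and $\E(x)=x'-X(x,t)$. A 1-periodic closed integral curve $x_0$ is \emph{isolated} if it is the only zero of $\E$ in a small closed ball $B_\epsilon(x_0)\subset C^1$. Choose a real $2\times2$ matrix $\Theta$ without eigenvalues in $2\pi i\Z$, and a linear isomorphism $M:C^0\to C^1$ for which $M\E$ is a compact perturbation of the identity. The \emph{index} of $x_0$ is
\begin{equation}
\label{eqn:iota}
\iota(x_0)=-\sgn(\det\Theta)\,(-1)^{\beta_M(\Theta)}\deg_{LS}\bigl(M\E,B_\epsilon(x_0),0\bigr).
\end{equation}
Here $\deg_{LS}$ is the Leray-Schauder degree, and $\beta_M(\Theta)$ counts the negative eigenvalues of $M(\frac{d}{dt}-\Theta)$ with algebraic multiplicity. For non-degenerate curves \cite{MV} gives a second definition, which we treat in Section \ref{subsec:cross}.

The following are Theorems 1.1 and 1.2 of \cite{MV}.

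\begin{theorem}[Poincar\'e-Hopf Formula]
\label{thm:PH}
Let $X\in\vF$ have $y$ as a skeleton and let $[x\rel y]$ be proper. If the 1-periodic closed integral curves $x_0$ of $X$ in $[x]\rel y$ are isolated, then there are finitely many of them, and
$$
\sum_{x_0}\iota(x_0)=\chi(x\rel y).
$$
\end{theorem}

\begin{theorem}
\label{thm:exist}
Let $X\in\vF$ have $y$ as a skeleton and let $[x\rel y]$ be proper. If $\chi(x\rel y)\neq0$, then $[x]\rel y$ contains a 1-periodic closed integral curve of $X$.
\end{theorem}

\subsection{The method and earlier work}

The proof in \cite{MV}, the only one we know of, takes place in loop space. It expresses the local degree as the parity of a path of Fredholm operators, and the parity as a spectral flow on $H^{1/2}$. This is compared with a second spectral flow on $L^2$, which a theorem of Robbin and Salamon \cite{RS2} converts into Conley-Zehnder indices. Degenerate curves are then reached through the Sard-Smale Theorem.

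None of these steps is needed if each side of the formula is compared with the fixed point index of $f$. Section \ref{sec:closed} shows that the total index of the fixed points belonging to $\Omega$ does not depend on $X$. Sections \ref{sec:LS} and \ref{sec:CZ} show that $\iota$ and $(-1)^{\mu^{CZ}}$ both equal minus the fixed point index. The theorems follow in Section \ref{sec:proof}, and Section \ref{sec:example} contains an example.

The ingredients have classical sources. The linear homotopy to a Hamiltonian vector field, and the use of properness along it, are taken from \cite{MV}. Sorting the fixed points of a time-1 map by the way they braid with known orbits is Nielsen theory; see Matsuoka \cite{Mat} and Jiang and Zheng \cite{JZ}, and see Fel'shtyn \cite{Fel} for its relation to Floer homology on surfaces. Lemma \ref{lem:dual} is a local form of Krasnosel'skii's relatedness principle \cite{KZ}, and Lemma \ref{lem:CZ} is the planar case of the determinant formula of Salamon and Zehnder \cite{SZ}. We prove both lemmas in full. Apart from the definitions, we use only standard properties of the degree and of ordinary differential equations.

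\begin{remark}
The second part of \cite{MV} concerns the computation of $\chi(x\rel y)$ from a cube complex. That is a separate result, which we neither use nor reprove.
\end{remark}

\section{Closed integral curves}
\label{sec:closed}

Let $F\subset\Int\D$ be an open and closed subset of $\Fix(f)$. An open set $U\supset F$ \emph{isolates} $F$ if $\overline U\subset\Int\D$ and $\overline U\cap\Fix(f)=F$. The \emph{fixed point index} of $F$ is the Brouwer degree
$$
\ind(f,F)=\deg(\Id-f,U,0).
$$
It is independent of $U$, additive in $F$, and zero if $F$ is empty. At a non-degenerate fixed point $a$ it equals $\sgn\det(\Id-Df(a))$.

Fix a proper fiber $\Omega=[x]\rel y$. For $X\in\vF$ with skeleton $y$ define
$$
F(X)=\{a\in\Fix(f)~:~\text{the loop } t\mapsto\psi_t(a)\text{ belongs to }\Omega\}.
$$

\begin{proposition}
\label{prop:inv}
The set $F(X)$ lies in $\Int\D$ and is open and closed in $\Fix(f)$. The integer $\ind(f,F(X))$ is the same for all $X\in\vF$ with skeleton $y$.
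\end{proposition}

\begin{proof}
An integral curve that meets $\partial\D$ is contained in $\partial\D$, so $F(X)\subset\Int\D$ by (P).

If $X_0,X_1\in\vF$ have skeleton $y$, then so does $X_\alpha=(1-\alpha)X_0+\alpha X_1\in\vF$. Let $f_\alpha$ be its time-1 map. The set $Z=\{(\alpha,a)\in[0,1]\times\D: f_\alpha(a)=a\}$ is compact. Each of its points determines a closed integral curve, which varies continuously in $C^0$. Let $Z_\Omega\subset Z$ consist of the points whose curve lies in $\Omega$.

We claim that $Z_\Omega$ is open and closed in $Z$. Let $z$ be the curve of a point of $Z$, let $\tilde z$ be the curve of a sufficiently nearby point, and put $z_s=(1-s)\tilde z+sz$. By uniqueness for the initial value problem there are two cases.

(i) The curve $z$ is disjoint from $y$. Then so is every $z_s$, and hence $\tilde z\in\Omega$ if and only if $z\in\Omega$.

(ii) The curve $z$ is a strand $y^j$, so that $z\notin\Omega$. Suppose that $\tilde z\in\Omega$. For $s<1$ the difference $z_s-y^j=(1-s)(\tilde z-y^j)$ has no zeroes, and $z_s$ is too close to $y^j$ to meet another strand. Thus $z_s\in\Omega$ for $s<1$, which contradicts (P). So $\tilde z\notin\Omega$.

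This proves the claim, and with it the first assertion. Now let $U$ isolate $F(X_{\alpha_0})$. Since $Z_\Omega$ and $Z\setminus Z_\Omega$ are compact, $U$ also isolates $F(X_\alpha)$ for all $\alpha$ near $\alpha_0$. By homotopy invariance of the degree, $\ind(f_\alpha,F(X_\alpha))$ is locally constant in $\alpha$, and therefore constant.
\end{proof}

\section{The Leray-Schauder degree and the time-1 map}
\label{sec:LS}

For an isolated fixed point $z$ of a compact map $K$ in a Banach space we write $\ind(K,z)=\deg_{LS}(\Id-K,B_\epsilon(z),0)$, with $\epsilon$ small. Besides homotopy invariance we use two standard properties.
\begin{enumerate}
\item[(D1)] \emph{Product formula} \cite{Lloyd}. Let $T$ be a linear isomorphism with $T-\Id$ compact, and let $\beta(T)$ count its negative eigenvalues with algebraic multiplicity. Then $\deg_{LS}(T\Phi,B,0)=(-1)^{\beta(T)}\deg_{LS}(\Phi,B,0)$ whenever the right hand side is defined. In particular, $T$ has degree $(-1)^{\beta(T)}$ on a ball about $0$.
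\item[(D2)] \emph{Commutativity} \cite{Gr,GD}. Let $L:E\to E'$ be a compact linear operator between Banach spaces, and let $G$ map an open subset of $E'$ continuously to $E$. If $z$ is an isolated fixed point of $G\circ L$, then $Lz$ is an isolated fixed point of $L\circ G$, and $\ind(G\circ L,z)=\ind(L\circ G,Lz)$.
\end{enumerate}

\subsection{Isolated closed integral curves}

In this subsection $X$ may be any smooth 1-periodic vector field on an open subset of $\R^2$. Let $x_0$ be an isolated 1-periodic closed integral curve and put $a_0=x_0(0)$. Then $a_0$ is an isolated fixed point of $f$, because solutions depend continuously in the $C^1$-norm on their initial values.

We start with a convenient choice of $M$. For a continuous $u:[0,1]\to\R^2$, not necessarily periodic, set
$$
(M_0u)(t)=\int_0^tu+(1-t)\int_0^1u,\qquad t\in[0,1].
$$
This function takes the value $\int_0^1u$ at both ends, and it is the only solution of
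\begin{equation}
\label{eqn:M0}
x'+x(0)=u\ \text{ on }[0,1],\qquad x(0)=x(1).
\end{equation}
By the Arzel\`a-Ascoli Theorem, $M_0$ is a compact operator from $C^0([0,1];\R^2)$ to $C^0$. On periodic functions it is an isomorphism $C^0\to C^1$, with inverse $x\mapsto x'+x(0)$.

\begin{lemma}
\label{lem:dual}
$\deg_{LS}\bigl(M_0\E,B_\epsilon(x_0),0\bigr)=\ind(f,a_0)$.
\end{lemma}

\begin{proof}
For $x$ in a small $C^0$-ball about $x_0$ and $\lambda\in[0,1]$ define the compact homotopy
$$
K_\lambda(x)=M_0\bigl[a+(1-\lambda)X(x(t),t)+\lambda X(\psi_t(a),t)\bigr]\in C^0,\qquad\text{where } a=x(0).
$$
On $C^1$ we have $M_0\E=\Id-K_0$. The map $K_0$ is continuous from $C^0$ to $C^1$, and the inclusion $C^1\to C^0$ is compact. By (D2), the degree in the lemma therefore equals $\ind(K_0,x_0)$, computed in $C^0$.

By \eqref{eqn:M0}, a fixed point $x$ of $K_\lambda$ solves the initial value problem
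$$
x'=(1-\lambda)X(x,t)+\lambda X(\psi_t(a),t),\qquad x(0)=a,
$$
on $[0,1]$. So does $t\mapsto\psi_t(a)$, and uniqueness gives $x(t)=\psi_t(a)$. Then $f(a)=x(1)=a$, so $a=a_0$ and $x=x_0$. Thus $x_0$ is the only fixed point of $K_\lambda$ in the ball, for every $\lambda$, and $\ind(K_0,x_0)=\ind(K_1,x_0)$.

Finally, $K_1=G\circ L$, where $Lx=x(0)$ and $G(a)=M_0[a+\frac{d}{dt}\psi_t(a)]$. Composing in the other order gives
$$
L(G(a))=\int_0^1\Bigl(a+\frac{d}{dt}\psi_t(a)\Bigr)dt=f(a).
$$
By (D2), $\ind(K_1,x_0)=\ind(f,a_0)$.
\end{proof}

\begin{proposition}
\label{prop:iota}
For every choice of $M$ and $\Theta$ in \eqref{eqn:iota} we have $\iota(x_0)=-\ind(f,a_0)$.
\end{proposition}

\begin{proof}
Let $T=MM_0^{-1}$. Near $x_0$ we have $Tx=M\E(x)+M[X(x,t)+x(0)]$, and the last term is a compact map on $C^1$. Hence the linear operator $T-\Id$ is compact. Apply (D1) and Lemma \ref{lem:dual}, first to $X$ and then to the zero solution of the linear vector field $\Theta x$, whose time-1 map is $e^\Theta$. This gives
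\begin{align*}
\deg_{LS}\bigl(M\E,B_\epsilon(x_0),0\bigr)&=(-1)^{\beta(T)}\ind(f,a_0),\\
(-1)^{\beta_M(\Theta)}&=(-1)^{\beta(T)}\sgn\det(\Id-e^\Theta).
\end{align*}
Moreover,
\begin{equation}
\label{eqn:Theta}
\sgn\det(\Id-e^\Theta)=\sgn\det\Theta.
\end{equation}
Indeed, if the eigenvalues $\theta_1,\theta_2$ of $\Theta$ are real, then $(1-e^{\theta_1})(1-e^{\theta_2})$ has the sign of $\theta_1\theta_2$. Otherwise they are complex conjugate and both products are positive. Substituting the three identities into \eqref{eqn:iota} proves the proposition.
\end{proof}

\subsection{The definition by crossings}
\label{subsec:cross}

This subsection is not needed for the index \eqref{eqn:iota}. It shows that the second definition in \cite{MV} gives the same number.

Let $x_0$ be non-degenerate. Take a smooth path $A(\eta)=\frac{d}{dt}-R(t;\eta)$ of operators $C^1\to C^0$, with $R$ 1-periodic in $t$, $R(t;0)=\Theta$ and $R(t;1)=D_xX(x_0(t),t)$. The path is chosen to cross the non-invertible operators transversally. This means that, whenever $A(\eta_0)$ is not invertible, its kernel is spanned by one function $u$ and $A'(\eta_0)u$ is not in its range. The second definition of the index is $-\sgn(\det\Theta)(-1)^\gamma$, where $\gamma$ is the number of such $\eta_0$.

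\begin{lemma}
$\sgn(\det\Theta)(-1)^\gamma=\ind(f,a_0)$.
\end{lemma}

\begin{proof}
Let $\Psi(t;\eta)$ solve $\Psi_t=R\Psi$ with $\Psi(0;\eta)=\Id$, and put $N(\eta)=\Id-\Psi(1;\eta)$. Evaluation at $t=0$ identifies $\ker A(\eta)$ with $\ker N(\eta)$. We have $N(0)=\Id-e^\Theta$ and $N(1)=\Id-Df(a_0)$. By \eqref{eqn:Theta} it suffices to show that every zero $\eta_0$ of $\det N$ is simple.

Let $\xi$ span $\ker N(\eta_0)$. If $(\det N)'(\eta_0)=0$, then $N'(\eta_0)\xi$ lies in the range of the rank one matrix $N(\eta_0)$, say $N'(\eta_0)\xi+N(\eta_0)\zeta=0$. Let $u$ and $v$ be the value and the $\eta$-derivative at $\eta_0$ of $\Psi(t;\eta)\bigl(\xi+(\eta-\eta_0)\zeta\bigr)$. Then $u$ spans $\ker A(\eta_0)$, $v(0)=v(1)$, and $v_t-Rv=R_\eta u$. Hence $v\in C^1$ and $A'(\eta_0)u=-A(\eta_0)v$, contrary to transversality.
\end{proof}

\section{The Conley-Zehnder index}
\label{sec:CZ}

Let $x_0$ be a non-degenerate 1-periodic closed integral curve of $X_H$, and let $\Psi(t)=D\psi_t(x_0(0))$. This is a path in ${\rm SL}(2,\R)$ starting at $\Id$. Every smooth path in this group satisfies $\Psi'=JS(t)\Psi$ with $S(t)$ symmetric.

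We recall the definition of $\mu^{CZ}$ from \cite{RS1}, which is the one used in \cite{MV}. A \emph{crossing} is a time $t$ with $\ker(\Psi(t)-\Id)\neq0$. Its \emph{crossing form} $\Gamma(t)$ is the restriction of $\xi\mapsto\xi\cdot S(t)\xi$ to this kernel. One deforms the path, keeping its end points, so that all crossing forms are non-singular. Then
\begin{equation}
\label{eqn:CZ}
\mu^{CZ}(x_0)=\tfrac12\sig S(0)+\sum_{0<t<1}\sig\Gamma(t),
\end{equation}
where $\sig$ is the signature and the sum runs over the crossings.

\begin{lemma}
\label{lem:CZ}
$(-1)^{\mu^{CZ}(x_0)}=-\sgn\det(\Id-\Psi(1))$.
\end{lemma}

\begin{proof}
The crossings are the zeroes of $d(t)=\det(\Id-\Psi(t))=2-\tr\Psi(t)$. We follow the sign of $d$ through a crossing $t_0$.

(i) The kernel has dimension two, so $\Psi(t_0)=\Id$ and $\sig\Gamma(t_0)$ is even. Then
$$
d(t)=(t-t_0)^2\det S(t_0)+o\bigl((t-t_0)^2\bigr),\qquad\det S(t_0)\neq0,
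$$
and $d$ does not change sign. For $t_0=0$ this expansion shows that $d(t)$ is positive for small $t>0$ if $S(0)$ is definite, and negative otherwise. So its initial sign is $-(-1)^{\frac12\sig S(0)}$.

(ii) The kernel has dimension one, so $\sig\Gamma(t_0)$ is odd. After conjugation by a rotation,
$$
\Psi(t_0)=\begin{pmatrix}1&b\\0&1\end{pmatrix},\qquad b\neq0,\qquad S_{11}(t_0)\neq0.
$$
Then $d'(t_0)=-\tr\bigl(JS(t_0)\Psi(t_0)\bigr)=-bS_{11}(t_0)\neq0$, and $d$ changes sign.

Thus $d$ changes sign exactly at the odd terms of the sum in \eqref{eqn:CZ}, and $\sgn d(1)=-(-1)^{\mu^{CZ}(x_0)}$.
\end{proof}

\section{The proof of Theorems \ref{thm:PH} and \ref{thm:exist}}
\label{sec:proof}

Choose $H$ as in Section \ref{subsec:HB} and let $f_H$ be the time-1 map of $X_H$. The generators of $C_*$ correspond to the points of $F(X_H)$. A finite chain complex has the same Euler characteristic as its homology, so Lemma \ref{lem:CZ} gives
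$$
\chi(x\rel y)=\sum_k(-1)^k\dim C_k=-\sum_{a\in F(X_H)}\sgn\det(\Id-Df_H(a))=-\ind(f_H,F(X_H)).
$$
By Proposition \ref{prop:inv},
\begin{equation}
\label{eqn:main}
\chi(x\rel y)=-\ind(f,F(X))\qquad\text{for every }X\in\vF\text{ with skeleton }y.
\end{equation}
If $\chi(x\rel y)\neq0$, then $F(X)$ is not empty, which is Theorem \ref{thm:exist}.

Under the hypothesis of Theorem \ref{thm:PH}, the compact set $F(X)$ consists of isolated fixed points and is therefore finite. Proposition \ref{prop:iota}, additivity and \eqref{eqn:main} yield
$$
\sum_{x_0}\iota(x_0)=-\sum_{a\in F(X)}\ind(f,a)=-\ind(f,F(X))=\chi(x\rel y).
$$
This is Theorem \ref{thm:PH}. \qed

\section{Example}
\label{sec:example}

Formula \eqref{eqn:main} does not require isolated closed integral curves, so $\chi$ can be read off from any convenient vector field.

Identify $\R^2$ with $\mathbb{C}$. Let $D_0$ be the closed disc with center $c_0=0$ and radius $r_0=\frac12$. Let $D_1,\dots,D_k$ be disjoint closed discs in its interior, with centers $c_j$ and radii $r_j$. Let $y$ consist of the $m=2k+2$ strands $c_j\pm r_je^{\pi it}$, $0\le j\le k$, and let $x$ be a constant loop in the connected set $P=\Int D_0\setminus(D_1\cup\dots\cup D_k)$.

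The winding number $w(z)$ of $t\mapsto\prod_{l=1}^m(z(t)-y^l(t))$ about $0$ is an invariant of $[z\rel y]$. For a constant loop off the circles $\partial D_j$ it counts the discs containing the point, so $w(x)=1$. For a loop in $\partial\D$ it is a multiple of $m$. Since also no strand of $y$ is 1-periodic, $[x\rel y]$ is proper.

Let $X$ be the rotation with angular speed $\pi$ about $0$ outside $D_0$, and about $c_j$ on $D_j$ for $j\ge1$. Let the angular speed decrease smoothly to zero across thin disjoint collars of the circles $\partial D_j$ in $P$, and put $X=0$ on the rest of $P$. Then $\Fix(f)$ consists of the zeroes of $X$ in $P$, which belong to $F(X)$, and the centers $c_1,\dots,c_k$, which do not because $w(c_j)=2$. The map $\Id-f$ equals $2z$ on $\partial\D$ and $2(z-c_j)$ near $c_j$ for $j\geq1$. Hence $\ind(f,F(X))=1-k$, and
$$
\chi(x\rel y)=k-1.
$$
For $k\neq1$, every vector field in $\vF$ with skeleton $y$ therefore has a closed integral curve in $[x]\rel y$.

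\end{document}
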